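\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gi}{\gamma_\infty}

\title{The Optimal Mixing Rate Bound for the Erlang-C Model:\\
No Finite System Is Slower Than Its Diffusion Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steady-state formulas describe a service system only after it has had time to forget its initial condition. For the Erlang-C model with $n$ unit-rate servers and arrival rate $\lambda$, this happens at an exponential rate given by the spectral gap. The gap is known in many-server limits, but the explicit bounds for a finite system lose a constant factor or more over much of the range of loads. We show that when $\beta=2(\sqrt n-\sqrt\lambda)$ is held fixed, the gap is nonincreasing in $n$. Hence the gap of the Halfin--Whitt diffusion is a lower bound for every $n$ and every stable load, and no larger function of $\beta$ is. In particular, the gap equals $(\sqrt n-\sqrt\lambda)^2$ whenever $\beta\le\beta^*=1.857\ldots$, and lies between $0.862$ and $1$ otherwise. We also give an upper bound that matches as $n\to\infty$, and show that one minus the gap equals the Erlang-C waiting probability up to a factor $1+O(\beta^{-2})$, uniformly in $n$. The resulting finite-time estimates answer a question of Gamarnik and Goldberg.

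The proof compares systems with $n$ and $n+1$ servers by means of a Riccati equation in the arrival rate, for which we construct an explicit barrier.
\end{abstract}

\section{Introduction}

Call centers, hospitals and computing clusters are commonly sized with the stationary Erlang-C formula. Demand in these systems changes over time, so the formula is useful only if the queue settles quickly. An operator therefore needs a convergence guarantee for the actual number of servers and the actual load.

Nguyen, Varma and Maguluri \cite{NVM} recently gave such a guarantee in Chi-square distance. Their main theorem bounds the mixing rate from below in four traffic regimes, for $n\ge110$ and $\lambda\ge3$. The constants are far from the truth: at $\lambda=n-\sqrt n$ the bound is $1/4789.38$, while the rate is about $1/4$. In the other direction, Gamarnik and Goldberg \cite{GG} found the exact limit of the rate under square-root staffing, but a limit gives no guarantee at a given $n$. This paper shows that, in the right parametrization, the limit is itself a guarantee for every finite system.

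\subsection{Contributions}

Let $\gamma$ be the mixing rate of the $M/M/n$ queue, let $\rho=\lambda/n$, and put
\begin{equation}\label{eq:beta}
\beta=2(\sqrt n-\sqrt\lambda).
\end{equation}
Let $\gi(\beta)$ be the mixing rate of the Halfin--Whitt diffusion, and let $C$ be the stationary probability of waiting. We prove the following.
\begin{itemize}
\item \textbf{An optimal lower bound.} We have $\gamma\ge\gi(\beta)$ for all $n\ge1$ and $0<\lambda<n$ (Theorem~\ref{thm:main}). Table~\ref{tab} compares this with \cite{NVM}.
\item \textbf{The rate in light traffic.} For $\beta^2>5$, the ratio $(1-\gamma)/C$ lies between $1$ and $(\beta^2+4)/(\beta^2-5)$ (Theorem~\ref{thm:main}).
\item \textbf{The phase transition at finite $n$.} For every $n\ge2$, the formula $\gamma=(\sqrt n-\sqrt\lambda)^2$ stops being valid at a value of $\beta$ between $1.857$ and $1.886$ (Corollary~\ref{cor:critical}).
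\item \textbf{Finite-time bounds.} We bound the distance to stationarity from a fixed initial state, with prefactors that stay bounded under square-root staffing (Theorem~\ref{thm:finite} and Corollary~\ref{cor:GG}).
\end{itemize}

\noindent\textbf{Tightness of the bound.} At fixed $\beta$, the rate decreases to $\gi(\beta)$ as $n$ grows, with error $O(n^{-1/2})$ (Theorem~\ref{thm:mono}). So the lower bound cannot be improved at any value of $\beta$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Regime & Theorem 1 of \cite{NVM} ($n\ge110$, $\lambda\ge3$) & This paper ($n\ge2$)\\
\midrule
$\alpha\ge1$ & $\gamma\ge(\sqrt n-\sqrt\lambda)^2$ & $\gamma=(\sqrt n-\sqrt\lambda)^2$\\[4pt]
$\frac12<\alpha<1$ & $\gamma\ge\dfrac{(\sqrt n-\sqrt\lambda)^2}{1+1.04\cdot10^5n^{2-4\alpha}+1.6\cdot10^5n^{3-6\alpha}}$ & $\gamma=(\sqrt n-\sqrt\lambda)^2$\\[10pt]
$\alpha=\frac12$ & $\gamma\ge1/4789.38$ & $\gamma=(\sqrt n-\sqrt\lambda)^2>1/4$\\[4pt]
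$0<\alpha<\frac12$ & $\gamma\ge c(\alpha)$, where $c(\alpha)<1/33.2$ & $\gamma\ge\min\{(\sqrt n-\sqrt\lambda)^2,\,0.862\}$,\\
&& and $1-\gamma\sim C$ as $n\to\infty$\\
\bottomrule
\end{tabular}
\caption{Mixing rates for $\lambda=n-n^{1-\alpha}$.}\label{tab}
\end{table}

\subsection{Our approach: comparing neighboring systems}

Drift methods treat the regions above and below the server count separately, and lose a factor when the two estimates are joined. We start from an exact criterion instead: $\gamma\ge x$ holds precisely when a ratio $R_n(\lambda)$ of two integrals is at least the smaller root of a quadratic.

To pass from $n+1$ servers to $n$ at fixed $\beta$, both $n$ and $\lambda$ must change. The change in $n$ is governed by an exact recurrence, and the change in $\lambda$ by a Riccati differential equation. The two effects nearly cancel. We control what remains with a rational barrier for the differential equation. This barrier is the main new ingredient.

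\subsection{Related works}

\noindent\textbf{Exact spectral theory.} Karlin and McGregor \cite{KM} described the spectrum of the $M/M/n$ queue. Van Doorn \cite{vD81} showed that there is a critical load $\rho_n^*$ such that $\gamma=(\sqrt n-\sqrt\lambda)^2$ exactly when $\rho\ge\rho_n^*$. He and Kijima \cite{Kij} characterized $\gamma$ through the roots of equations whose degree grows with $n$. Our Lemma~\ref{lem:crit} is a form of this characterization (see \cite[Proposition 2]{GG}), and we do not claim it as new.

\smallskip
\noindent\textbf{Explicit bounds.} Zeifman \cite{Z} proved $\rho_n^*\le(1-1/n)^2$. Besides its main theorem, \cite{NVM} derives from \cite{vD85,GG} the bound
\[
\gamma\ge\min\{(\sqrt n-\sqrt\lambda)^2,\ \tfrac12\sqrt\rho\}.
\]
This is already exact in heavy traffic, including $\alpha\ge1/2$ for large $n$, but it never exceeds $1/2$. Theorem~\ref{thm:main} replaces $\frac12\sqrt\rho$ by $(\beta^*)^2/4>0.862$, the largest constant possible. For fixed $\alpha<1/2$, the proof in \cite{NVM} gives $1-\gamma=O(n^{2\alpha-1})$. We determine $1-\gamma$ asymptotically, and it is exponentially small in $n^{1-2\alpha}$.

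\smallskip
\noindent\textbf{The Halfin--Whitt regime.} The closest work is \cite{GG}. For $\lambda=n-\beta_0\sqrt n$, the scaling of \cite{HW}, it proves $\gamma\to\gi(\beta_0)$ and $\sqrt n(1-\rho_n^*)\to\beta^*$. Van Leeuwaarden and Knessl \cite{vLK11,vLK12} identified $\gi$ as the gap of the limiting diffusion. These are limit theorems, and they do not order the finite system against its limit. The paper \cite{GG} also gives explicit finite-time bounds for $\beta_0<\beta^*$ and sufficiently large $n$, and asks for simple explicit bounds when $\beta_0\ge\beta^*$.

\smallskip
\noindent\textbf{Related ideas.} D'Auria \cite{DA} proved that the stationary waiting probability is monotone in the system size under square-root staffing. Theorem~\ref{thm:mono} is an analogue for the mixing rate, which to our knowledge is new. We also use the intertwining of birth-and-death semigroups in Chafa\"i and Joulin \cite{CJ}, and the semigroup proof of the reverse Poincar\'e inequality in \cite{BGL}.

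\subsection{Notations}

For a probability $\nu$ on $\mathbb Z_{\ge0}$, write $\nu(f)=\sum_j\nu(j)f(j)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\nu)$. We set $\nabla f(j)=f(j+1)-f(j)$ and $y^+=\max\{y,0\}$.

\section{Preliminaries}

The Chi-square distance of $\pi$ from $\nu$ is $\chi^2(\pi,\nu)=\|\pi/\nu-1\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\pi(f)-\nu(f)|\le\chi(\pi,\nu)\sqrt{\Var_\nu(f)}.
\end{equation}

We next define the diffusion rate. For $\beta>0$ and $0\le x<1$ with $x\le\beta^2/4$, let
\[
m(x,\beta)=\frac{\int_0^\infty s^{1-x}e^{\beta s-s^2/2}\,ds}{\int_0^\infty s^{-x}e^{\beta s-s^2/2}\,ds},
\qquad
\kappa(x,\beta)=\frac\beta2-\sqrt{\frac{\beta^2}4-x},
\]
and put
\begin{equation}\label{eq:ginf}
\gi(\beta)=\max\{x\in[0,1):\ x\le\beta^2/4,\ \ m(x,\beta)\ge\kappa(x,\beta)\}.
\end{equation}
The function $m$ is the mean of a density on $(0,\infty)$, with $\partial_xm=-\operatorname{Cov}(s,\log s)<0$ and $\partial_\beta m=\Var(s)>0$. It tends to $0$ as $x\uparrow1$. The function $\kappa$ is increasing in $x$, nonincreasing in $\beta$, and zero at $x=0$. Hence the set in \eqref{eq:ginf} is a closed interval $[0,\gi(\beta)]$ with $0<\gi(\beta)<1$, and $\gi$ is nondecreasing.

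The difference $m-\kappa$ is the function $\Psi_\infty$ of \cite{GG}, so $\gi$ is the limiting gap found there. We use one published fact about it.

\begin{proposition}[{\cite[Proposition 1 and Theorem 4]{GG}, \cite{vLK12}}]\label{prop:star}
There is a constant $\beta^*=1.857\ldots$ such that $\gi(\beta)=\beta^2/4$ for $\beta\le\beta^*$ and $\gi(\beta)<\beta^2/4$ for $\beta>\beta^*$.
\end{proposition}

The value is printed as $1.85722$ in \cite{vLK12} and as $1.85772$ in \cite{GG}. We use only $\beta^*>1.857$, which gives $(\beta^*)^2/4>0.862$.

\section{Model and Main Results}

\subsection{Model}

Fix an integer $n\ge1$ and $\lambda\in(0,n)$, and let $\mu_j=\min\{j,n\}$. The number of customers $X_t$ has generator
\[
\cL f(j)=\lambda\big(f(j+1)-f(j)\big)+\mu_j\big(f(j-1)-f(j)\big),
\]
semigroup $P_t=e^{t\cL}$, and reversible law $\nu$, determined by $\lambda\nu(j-1)=\mu_j\nu(j)$. Let $J=\{j:j\ge n\}$, so that $C=\nu(J)$ is the Erlang-C probability. The Dirichlet form is $\cE(f)=\lambda\|\nabla f\|^2$. The mixing rate is the spectral gap $\gamma=\inf_f\cE(f)/\Var_\nu(f)$. Equivalently, $\gamma$ is the largest number such that
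\begin{equation}\label{eq:chi}
\chi(\pi P_t,\nu)\le e^{-\gamma t}\chi(\pi,\nu)\qquad\text{for all $\pi$ and all $t\ge0$.}
\end{equation}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\lambda<n$. With $\beta=2(\sqrt n-\sqrt\lambda)$ and $\hat\beta=(n+1-\lambda)/\sqrt\lambda$,
\begin{equation}\label{eq:main}
\gi(\beta)\ \le\ \gamma\ \le\ \min\{\beta^2/4,\ \gi(\hat\beta)\}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $\beta\le\beta^*$, then $\gamma=(\sqrt n-\sqrt\lambda)^2$.
\item[(ii)] If $\beta>\beta^*$, then $0.862<\gamma<1$.
\item[(iii)] If $\beta^2>5$, then $\displaystyle C\le1-\gamma\le\frac{\beta^2+4}{\beta^2-5}\,C$.
\end{enumerate}
\end{theorem}

In the parametrization of \cite{NVM}, the theorem reads as follows.

\begin{corollary}\label{cor:alpha}
Let $n\ge2$ and $\lambda=n-n^{1-\alpha}$. If $\alpha\ge1/2$, then $\gamma=(\sqrt n-\sqrt\lambda)^2$. If $0<\alpha<1/2$, then $\gamma\ge\min\{n^{1-2\alpha}/4,\,0.862\}$, and for fixed $\alpha$,
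\[
1-\gamma\sim\frac{n^{\alpha-1/2}}{\sqrt{2\pi}}\,\big(\rho e^{1-\rho}\big)^n\qquad(n\to\infty).
\]
\end{corollary}

\subsubsection{Finite-time Corollaries}

For a start at state $i$, the prefactor in \eqref{eq:chi} is $\sqrt{1/\nu(i)-1}$. Under square-root staffing it diverges with $n$ even for typical $i$. The next theorem removes this loss.

\begin{theorem}\label{thm:finite}
For all $n\ge1$, $0<\lambda<n$ and states $i,j$,
\begin{align}
\chi^2(P_t(i,\cdot),\nu)&\le\frac{3}{2\sqrt\lambda\,\nu(i)}\,e^{-2\gamma t}&&(t\ge1/4),\label{eq:fin1}\\
|P_t(i,j)-\nu(j)|&\le\frac32\sqrt{\frac{\nu(j)}{\lambda\,\nu(i)}}\;e^{-\gamma t}&&(t\ge1/2).\label{eq:fin2}
\end{align}
\end{theorem}

Combining \eqref{eq:CS}, \eqref{eq:main} and \eqref{eq:fin1} gives mean and tail bounds.

\begin{corollary}
Let $\varepsilon_i(t)=\big(\frac23\sqrt\lambda\,\nu(i)\big)^{-1/2}e^{-\gi(\beta)t}$. For $t\ge1/4$ and integers $k\ge0$,
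\[
|\E_iX_t-\E_\nu X|\le\varepsilon_i(t)\sqrt{\Var_\nu(X)},\qquad
|\mathbb P_i(X_t\ge n+k)-C\rho^k|\le\varepsilon_i(t)\sqrt{C\rho^k}.
\]
\end{corollary}

The following corollary answers the question in \cite{GG}.

\begin{corollary}\label{cor:GG}
Let $\beta_0>0$, $n>\beta_0^2$ and $\lambda=n-\beta_0\sqrt n$. For all states $i,j$, all sets $S$ and all $t\ge1/2$,
\[
\sqrt n\,|P_t(i,j)-\nu(j)|\le\frac32\sqrt{\frac{\nu(j)}{\rho\,\nu(i)}}\,e^{-\gi(\beta_0)t},
\qquad
|P_t(i,S)-\nu(S)|\le\sqrt{\frac{3}{8\sqrt\lambda\,\nu(i)}}\,e^{-\gi(\beta_0)t}.
\]
If $\beta_0$ is fixed and $i,j=n+O(\sqrt n)$, both prefactors stay bounded as $n\to\infty$.
\end{corollary}

The exponent here is exactly the limiting gap, with no loss at finite $n$. For $\beta_0<\beta^*$, the bounds in \cite{GG} contain an extra factor $t^{-1/2}$, which we do not recover.

\subsection{Tightness of the rates}

For $n>\beta^2/4$, let $\gamma_n(\beta)$ be the gap of the queue with $n$ servers and $\lambda=(\sqrt n-\beta/2)^2$.

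\begin{theorem}\label{thm:mono}
For every $\beta>0$ and $n>\beta^2/4$,
\[
\gamma_{n+1}(\beta)\le\gamma_n(\beta)\qquad\text{and}\qquad
0\le\gamma_n(\beta)-\gi(\beta)\le\frac{4+\beta^2}{4\sqrt n-2\beta}.
\]
In particular, $\inf_n\gamma_n(\beta)=\gi(\beta)$.
\end{theorem}

Write van Doorn's critical load as $\rho_n^*=\big(1-\beta_n^*/(2\sqrt n)\big)^2$, where $\beta_n^*$ is the supremum of those $\beta$ with $\gamma_n(\beta)=\beta^2/4$.

\begin{corollary}\label{cor:critical}
The sequence $\beta_n^*$ is nonincreasing and tends to $\beta^*$. For every $n\ge2$,
\[
\Big(1-\frac{2\sqrt2}{3\sqrt n}\Big)^2\le\rho_n^*\le\Big(1-\frac{\beta^*}{2\sqrt n}\Big)^2 .
\]
\end{corollary}

\section{The Riccati comparison method}

Let $H=-\cL+\ind_{\{j<n\}}$. The operator $-H$ generates the same queue, killed at rate one whenever a server is idle. The three lemmas of this section are proved in Appendix~\ref{app:found}.

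\begin{lemma}\label{lem:H}
We have $\nabla P_t=e^{-tH}\nabla$ and $\gamma=\inf_{\|f\|=1}\langle f,Hf\rangle$. Moreover $\gamma\le\min\{\beta^2/4,\,1-C\}$, and $\beta\mapsto\sqrt{\gamma_n(\beta)}$ is $\frac12$-Lipschitz.
\end{lemma}

Fix $x\in[0,1)$. For $\lambda>0$ define
\[
g_j=\int_0^\infty t^{-x}(1+t)^je^{-\lambda t}\,dt\quad(j\ge0),\qquad R_n(\lambda)=\frac{\lambda g_n}{g_{n-1}}\quad(n\ge1).
\]
If $x\le(\sqrt n-\sqrt\lambda)^2$, the polynomial
\begin{equation}\label{eq:quad}
R^2-(n+\lambda-x)R+n\lambda
\end{equation}
has positive roots $R^-\le R^+$.

\begin{lemma}\label{lem:ric}
We have $\cL g=(1-x)g$ on $\{0,\dots,n-1\}$, and $R_1=\lambda+1-x$. For all $n\ge1$ and $\lambda>0$,
\begin{align}
R_{n+1}&=n+1+\lambda-x-\frac{n\lambda}{R_n},\label{eq:rec}\\
\lambda\,\frac{dR_n}{d\lambda}&=R_n^2-(n+\lambda-x)R_n+n\lambda.\label{eq:ode}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:crit}
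Let $0<\lambda<n$ and $x\in[0,1)$. Then $\gamma\ge x$ if and only if $x\le\beta^2/4$ and $R_n(\lambda)\ge R^-$.
\end{lemma}

The same quadratic appears in the criterion and on the right side of \eqref{eq:ode}. So when $\gamma<\beta^2/4$, taking $x=\gamma$ places $\lambda$ at a critical point of $R_n$. This is why an elementary barrier is accurate enough on a short interval.

\section{Proof of the main results}

\subsection{Step 1: Removing one server}\label{sec:step}

We prove $\gamma_n(\beta)\ge\gamma_{n+1}(\beta)$. For $n=1$ and $x=\beta^2/4<1$, we have $R_1=R^-+R^+$. Lemmas~\ref{lem:H} and~\ref{lem:crit} then give $\gamma_1(\beta)=\beta^2/4\ge\gamma_2(\beta)$.

Now let $n\ge2$ and $x=\gamma_{n+1}(\beta)$. We may assume $x>0$, and Lemma~\ref{lem:H} gives $x<1$ and $x\le\beta^2/4$. Put
\[
d=\beta/2,\quad b=\sqrt n,\quad B=\sqrt{n+1},\quad h=B-b,\quad a=b-d,\quad A=B-d,\quad p=\sqrt{d^2-x}.
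\]
The two arrival rates are $a^2$ and $A^2$, where $A=a+h$ and $a>0$. Let $u^2\le w^2$ be the roots of \eqref{eq:quad} for the pair $(n,a^2)$, and let $U^2\le W^2$ be the roots for $(n+1,A^2)$, with $u,w,U,W>0$. Finally, set
\[
N=B^2-U^2,\qquad M=B^2-W^2,\qquad N_0=b^2-u^2,\qquad \Delta=N-M.
\]

For $0\le\tau\le h$, define
\[
Q(\tau)=B^2-R_{n+1}\big((A-\tau)^2\big),\qquad \sigma=\tau(2A-\tau).
\]
At $\lambda=A^2-\sigma$, the right side of \eqref{eq:ode} for $n+1$ servers equals $(R-U^2)(R-W^2)-\sigma(B^2-R)$, where $R=R_{n+1}(\lambda)$. Therefore
\begin{equation}\label{eq:Q}
\frac{A-\tau}{2}\,Q'=(N-Q)(M-Q)-\sigma Q .
\end{equation}
Lemma~\ref{lem:crit} for the larger system gives $Q(0)\le N$. Our barrier is $\bar Q=N/(1+Z)$, where
\begin{equation}\label{eq:Z}
Z(\tau)=\frac{2\tau^2}{1-\tau^2}\,(1+c\tau),\qquad c=\frac{p}{h(u+w)}.
\end{equation}
The next two claims are proved in Appendix~\ref{app:claims}.

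\begin{claim}\label{cl:end}
$1+Z(h)\ge N/N_0$, and $N,N_0>0$.
\end{claim}

\begin{claim}\label{cl:bar}
For $0\le\tau\le h$, we have $\frac{A-\tau}2Z'\le\sigma(1+Z)+\Delta Z-MZ^2$.
\end{claim}

Multiplying Claim~\ref{cl:bar} by $-N/(1+Z)^2$ gives
\[
\frac{A-\tau}2\,\bar Q'\ge(N-\bar Q)(M-\bar Q)-\sigma\bar Q.
\]
Also $\bar Q(0)=N\ge Q(0)$, and $A-\tau\ge a>0$ on $[0,h]$. The comparison principle for scalar differential equations gives $Q(h)\le\bar Q(h)$, which is at most $N_0$ by Claim~\ref{cl:end}. In other words, $R_{n+1}(a^2)\ge u^2+1$.

By \eqref{eq:rec},
\[
R_{n+1}(a^2)=1+u^2+w^2-\frac{u^2w^2}{R_n(a^2)},
\]
so $R_n(a^2)\ge u^2$. Lemma~\ref{lem:crit} now gives $\gamma_n(\beta)\ge x$.\qed

\subsection{Step 2: The limit and the upper bounds}

The following lemmas are proved in Appendix~\ref{app:limit}. The first is the limit theorem of \cite{GG} in our parametrization; we include a short proof.

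\begin{lemma}\label{lem:limit}
For every $\beta>0$, $\gamma_n(\beta)\to\gi(\beta)$ as $n\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:upper}
For all $n\ge1$ and $0<\lambda<n$, we have $\gamma\le\gi(\hat\beta)$.
\end{lemma}

\begin{lemma}\label{lem:light}
If $\beta^2>5$ and $\gamma\ge4/5$, then $1-\gamma\le C(\beta^2+4)/(\beta^2-5)$.
\end{lemma}

\subsection{Step 3: Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Step 1 and Lemma~\ref{lem:limit}, $\gamma_n(\beta)$ decreases to $\gi(\beta)$. This is the lower bound in \eqref{eq:main}. The upper bounds are in Lemmas~\ref{lem:H} and~\ref{lem:upper}. Parts (i) and (ii) follow from \eqref{eq:main}, Proposition~\ref{prop:star} and the monotonicity of $\gi$. Part (iii) follows from (ii) and Lemmas~\ref{lem:H} and~\ref{lem:light}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Only the error estimate remains. By Lemmas~\ref{lem:H} and~\ref{lem:limit}, $\sqrt{\gi}$ is $\frac12$-Lipschitz. Since $\gi<1$, the function $\gi$ is $1$-Lipschitz. Hence
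\[
\gamma_n(\beta)-\gi(\beta)\le\gi(\hat\beta)-\gi(\beta)\le\hat\beta-\beta=\frac{1+\beta^2/4}{\sqrt\lambda},
\]
and $\sqrt\lambda=\sqrt n-\beta/2$.
\end{proof}

Theorem~\ref{thm:finite} and the remaining corollaries are proved in Appendix~\ref{app:finite}.

\section{Conclusion and Future Work}

Among Erlang-C systems with a given value of $\sqrt n-\sqrt\lambda$, larger systems mix no faster, and the diffusion limit is the worst case. The diffusion rate can therefore be used as a rigorous bound at every system size.

Two questions remain. The prefactor in Theorem~\ref{thm:finite} is large for atypical initial states, such as an empty system with many servers, and we have not determined the mixing time from such states. It would also be interesting to know whether a similar ordering holds for queues with abandonment.

\begin{thebibliography}{99}\small
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
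\bibitem{CJ} D. Chafa\"i and A. Joulin. Intertwining and commutation relations for birth--death processes. \emph{Bernoulli} 19 (2013), 1855--1879.
\bibitem{DA} B. D'Auria. A short note on the monotonicity of the Erlang C formula in the Halfin--Whitt regime. arXiv:1112.3689.
\bibitem{vD81} E. A. van Doorn. \emph{Stochastic Monotonicity and Queueing Applications of Birth-Death Processes}. Springer, 1981.
\bibitem{vD85} E. A. van Doorn. Conditions for exponential ergodicity and bounds for the decay parameter of a birth-death process. \emph{Adv. Appl. Probab.} 17 (1985), 514--530.
\bibitem{GG} D. Gamarnik and D. A. Goldberg. On the rate of convergence to stationarity of the M/M/N queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} 23 (2013), 1879--1912.
\bibitem{HW} S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.} 29 (1981), 567--588.
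\bibitem{KM} S. Karlin and J. McGregor. Many server queueing processes with Poisson input and exponential service times. \emph{Pacific J. Math.} 8 (1958), 87--118.
\bibitem{Kij} M. Kijima. Evaluation of the decay parameter for some specialized birth-death processes. \emph{J. Appl. Probab.} 29 (1992).
\bibitem{vLK11} J. S. H. van Leeuwaarden and C. Knessl. Transient behavior of the Halfin--Whitt diffusion. \emph{Stochastic Process. Appl.} 121 (2011), 1524--1545.
\bibitem{vLK12} J. S. H. van Leeuwaarden and C. Knessl. Spectral gap of the Erlang A model in the Halfin--Whitt regime. \emph{Stochastic Systems} 2 (2012). arXiv:1302.2507.
\bibitem{NVM} H. H. Nguyen, S. M. Varma and S. T. Maguluri. Finite-time behavior of the Erlang-C model: mixing time, mean queue length and tail bounds. arXiv:2504.02207.
\bibitem{Z} A. I. Zeifman. Some estimates of the rate of convergence for birth and death processes. \emph{J. Appl. Probab.} 28 (1991), 268--277.
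\end{thebibliography}

\appendix

\section{Proofs of foundational results}\label{app:found}

The operators $\cL$, $H$ and $\nabla$ are bounded on both $\ell^2(\nu)$ and $\ell^\infty$. We use the standard Lyapunov inequality: if $V>0$, $\omega$ is bounded and $-\cL V\ge\omega V$, then
\begin{equation}\label{eq:lyap}
\cE(f)\ge\nu(\omega f^2)\qquad\text{for all }f\in\ell^2(\nu).
\end{equation}
For finitely supported $f$, this follows from the identity
\[
\cE(f)-\nu\Big(\frac{-\cL V}{V}f^2\Big)=\lambda\sum_j\nu(j)V(j)V(j+1)\big(\nabla(f/V)(j)\big)^2.
\]
The general case follows by density.

\subsection{Proof of Lemma~\ref{lem:H}}

The adjoint of $\nabla$ is $\nabla^*f(j)=(\mu_j/\lambda)f(j-1)-f(j)$, where $\mu_0=0$. Direct computation gives
\[
\lambda\nabla^*\nabla=-\cL,\qquad\lambda\nabla\nabla^*=-\cL+(\mu_{j+1}-\mu_j)=H.
\]
Thus $\nabla\cL=-H\nabla$, and so $\nabla P_t=e^{-tH}\nabla$. The kernel of $\nabla$ consists of the constants, and $\nabla^*$ is injective by induction on $j$. By polar decomposition, $H$ is unitarily equivalent to the restriction of $-\cL$ to mean-zero functions. This proves the formula for $\gamma$.

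The test function $f=1$ gives $\gamma\le1-C$. The test function $f(j)=\rho^{-j/2}\ind_{\{n<j\le n+K\}}$ has Rayleigh quotient $n+\lambda-2\sqrt{n\lambda}\,(K-1)/K$. Letting $K\to\infty$ gives $\gamma\le\beta^2/4$.

Finally, put $\psi=f\sqrt\nu$ and $T\psi(j)=\sqrt{\mu_j}\,\psi(j-1)$. Then $\langle f,Hf\rangle=\lambda\|\nabla^*f\|^2$ is the squared unweighted $\ell^2$ norm of $T\psi-\sqrt\lambda\,\psi$. So $\sqrt\gamma$ is the infimum of this norm over unit vectors $\psi$. Since $T$ does not depend on $\lambda$, the infimum is $1$-Lipschitz in $\sqrt\lambda=\sqrt n-\beta/2$.\qed

\subsection{Proof of Lemma~\ref{lem:ric}}

We have
\[
g_{j+1}-g_j=\int_0^\infty t^{1-x}(1+t)^je^{-\lambda t}\,dt=-\frac{dg_j}{d\lambda}.
\]
Integrating the derivative of $t^{1-x}(1+t)^je^{-\lambda t}$ over $(0,\infty)$ gives
\[
\lambda(g_{j+1}-g_j)-j(g_j-g_{j-1})=(1-x)g_j\qquad(j\ge0),
\]
where the middle term is absent for $j=0$. This proves the statement about $\cL g$, the formula for $R_1$, and \eqref{eq:rec}. Logarithmic differentiation of $R_n$ gives
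\[
\frac{\lambda R_n'}{R_n}=1-(R_{n+1}-\lambda)+(R_n-\lambda).
\]
Substituting \eqref{eq:rec} yields \eqref{eq:ode}.\qed

\subsection{Proof of Lemma~\ref{lem:crit}}

By Lemma~\ref{lem:H}, we may assume $x\le\beta^2/4$. Let $z=R^-/\lambda$, and define $V(j)=g_j$ for $j\le n$ and $V(j)=g_nz^{j-n}$ for $j\ge n$. For $j<n$, Lemma~\ref{lem:ric} gives $HV=xV$. For $j>n$, we have $HV/V=n+\lambda-R^--R^+=x$. At $j=n$,
\[
\frac{HV(n)}{V(n)}=n+\lambda-R^--\frac{n\lambda}{R_n}=x+n\lambda\Big(\frac1{R^-}-\frac1{R_n}\Big).
\]
If $R_n\ge R^-$, then $HV\ge xV$, and \eqref{eq:lyap} with Lemma~\ref{lem:H} gives $\gamma\ge x$.

Suppose that $R_n<R^-$ and $x<\beta^2/4$. Then $\rho z^2=R^-/R^+<1$, so $V\in\ell^2(\nu)$ and $\langle V,HV\rangle<x\|V\|^2$. Hence $\gamma<x$. If $R_n<R^-$ and $x=\beta^2/4$, the strict inequality persists for slightly smaller $x$ by continuity, and again $\gamma<x$.\qed

\section{Proofs of the barrier claims}\label{app:claims}

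We keep the notation of Section~\ref{sec:step}. From $B^2-b^2=1$,
\begin{equation}\label{eq:h}
2hb=1-h^2,\qquad 2hB=1+h^2.
\end{equation}
The formulas for the sum and product of the roots of \eqref{eq:quad} give
\begin{equation}\label{eq:roots}
uw=ab,\qquad UW=AB,\qquad w-u=W-U=p,\qquad (u+w)^2=(a+b)^2-x.
\end{equation}
They also give
\begin{equation}\label{eq:NM}
NM=xB^2,\qquad N+M=B^2-A^2+x=2dB-p^2.
\end{equation}
The sum and the product in \eqref{eq:NM} are positive. Therefore $0<M\le B\sqrt x\le N$, and $\Delta=p(U+W)$. The same statements hold for $N_0$ and $M_0=b^2-w^2$, with $b,u,w$ in place of $B,U,W$.

\subsection{Proof of Claim~\ref{cl:end}}

Let $y=N/B$ and $y_0=N_0/b$. Both are at least $\sqrt x$, and \eqref{eq:NM} gives
\[
y+\frac xy=2d-\frac{p^2}B,\qquad y_0+\frac x{y_0}=2d-\frac{p^2}b,\qquad y_0-\frac x{y_0}=\frac{p(u+w)}b.
\]
The map $r\mapsto r+x/r$ is strictly increasing on $[\sqrt x,\infty)$. Hence $y\ge y_0$, with equality if $p=0$. Subtracting the first two identities,
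\[
\frac{p^2h}{bB}=\frac{y-y_0}{y_0}\Big(y_0-\frac xy\Big)\ge\frac{y-y_0}{y_0}\cdot\frac{p(u+w)}b .
\]
In all cases, then, $y/y_0\le1+ph/(B(u+w))$. By \eqref{eq:Z} and \eqref{eq:h},
\[
\frac N{N_0}=\frac Bb\cdot\frac y{y_0}\le1+\frac hb\Big(1+\frac p{u+w}\Big)=1+Z(h).\qed
\]

\subsection{Proof of Claim~\ref{cl:bar}}

Both sides vanish at $\tau=0$. For $0<\tau\le h$, let
\[
F=\frac{(1-\tau^2)^2}{\tau^2}\Big[\sigma(1+Z)+\Delta Z-MZ^2-\frac{A-\tau}2Z'\Big].
\]
After multiplication by $(1-\tau^2)^2/\tau^2$, the four terms become
\begin{align*}
\sigma(1+Z)&:\quad\frac{2A-\tau}\tau-\sigma\tau^2+2c\tau\sigma(1-\tau^2),
&\Delta Z&:\quad2\Delta(1-\tau^2)(1+c\tau),\\
\tfrac{A-\tau}2Z'&:\quad\frac{2(A-\tau)}\tau+c(A-\tau)(3-\tau^2),
&MZ^2&:\quad4M\tau^2(1+c\tau)^2.
\end{align*}
Collecting terms,
\begin{equation}\label{eq:F}
\begin{split}
F={}&\big[1-\sigma\tau^2-4M\tau^2\big]+c\tau\big[3-3\tau^2+2\tau^4-4M\tau^2(2+c\tau)\big]\\
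&+2\Delta(1-\tau^2)(1+c\tau)-cA(3-5\tau^2+4\tau^4).
\end{split}
\end{equation}

\smallskip
\noindent\emph{The two brackets.} Since $n\ge2$, we have $h\le\sqrt3-\sqrt2<0.31784$ and $h^2<0.10103$. Also
\[
c\tau\le\frac{w-u}{w+u}\le1,\qquad\sigma\le h(2B-h)=1,\qquad4M\tau^2\le4Bh^2=2h(1+h^2)<0.7.
\]
So the first bracket in \eqref{eq:F} exceeds $1-0.102-0.7>1/6$, and the second exceeds $3-0.31-2.1>0$.

\smallskip
\noindent\emph{The remaining terms.} Since $\tau^2\le1/2$, we have $3-5\tau^2+4\tau^4\le3(1-\tau^2)$. Write $2\Delta=cK$, where $K=2h(u+w)(U+W)$. Using $c\le1/h$,
\[
F\ge\frac16+c(1-\tau^2)(K-3A)\ge\frac16-\frac{(3A-K)^+}h .
\]
It therefore suffices to prove
\begin{equation}\label{eq:K}
K\ge3A-h/6.
\end{equation}
By \eqref{eq:roots}, $(U+W)^2\ge4AB$ and $(u+w)^2\ge a^2+2ab+n-1$. With \eqref{eq:h} and $8(1-h^4)>7.9$, this gives
\[
\frac{K^2}A\ge8h(1+h^2)(a^2+2ab+n-1)\ge8ha^2+7.9a+8h(1+h^2)(n-1).
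\]
On the other hand, $A=a+h\ge h$ gives
\[
\frac{(3A-h/6)^2}A=9A-h+\frac{h^2}{36A}\le9a+8.03h.
\]
Put $\eta=8(1+h^2)(n-1)-8.03$. Then \eqref{eq:K} follows from $8ha^2+h\eta\ge1.1a$. By the arithmetic--geometric mean inequality, this holds if $32h^2\eta\ge1.21$.

For $n=2$, we have $h^2=5-2\sqrt6>0.101$ and $\eta>0.77$, so $32h^2\eta>2.4$. For $n\ge3$, we have $\eta\ge8n-16.03\ge2n$, so $32h^2\eta\ge64h^2b^2=16(1-h^2)^2>12$. This proves \eqref{eq:K}, and hence $F\ge0$.\qed

\section{Proofs of the limit and the upper bounds}\label{app:limit}

Throughout this appendix, $a=\sqrt\lambda$.

\subsection{Proof of Lemma~\ref{lem:limit}}

Fix $x\in[0,1)$ with $x\le\beta^2/4$. The substitution $t=s/a$ gives
\[
\frac{R_n-\lambda}a=\frac{\int_0^\infty s^{1-x}\phi_a(s)\,ds}{\int_0^\infty s^{-x}\phi_a(s)\,ds},\qquad\phi_a(s)=(1+s/a)^{n-1}e^{-as}.
\]
Since $n=a^2+\beta a+\beta^2/4$, we have $\phi_a(s)\to e^{\beta s-s^2/2}$ as $n\to\infty$. Let $a_0=2\beta+4$. For large $n$, both $a\ge a_0$ and $n-1\le a^2+(\beta+1)a$ hold. The inequality $\log(1+r)\le r-r^2/(2(1+r))$ for $r\ge0$ then gives
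\[
\phi_a(s)\le\exp\Big((\beta+1)s-\frac{s^2}{2(1+s/a_0)}\Big).
\]
This bound decays exponentially in $s$. By dominated convergence, $(R_n-\lambda)/a\to m(x,\beta)$.

With $p=\sqrt{\beta^2/4-x}$, we also have
\[
\sqrt{R^-}=\sqrt{a(a+\beta/2)+p^2/4}-p/2=a+\tfrac12\kappa(x,\beta)+o(1).
\]
Hence $(R^--\lambda)/a\to\kappa(x,\beta)$.

If $x<\gi(\beta)$, then $m>\kappa$, and Lemma~\ref{lem:crit} gives $\gamma_n(\beta)\ge x$ for large $n$. If $\gi(\beta)<x<1$, then either $x>\beta^2/4$ or $m<\kappa$, so $\gamma_n(\beta)<x$ for large $n$.\qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Take $x=\gamma$, so that $R_n\ge R^-$ by Lemma~\ref{lem:crit}. The substitution $1+t=e^{s/a}$ shows that $\lambda/R_n=g_{n-1}/g_n=\E e^{-S/a}$, where $S>0$ has density proportional to
\[
(e^{s/a}-1)^{-x}\exp\big((n+1)s/a-\lambda e^{s/a}\big).
\]
The ratio of this function to $s^{-x}e^{\hat\beta s-s^2/2}$ is
\[
\Big(\frac s{e^{s/a}-1}\Big)^{x}\exp\Big(-\lambda\Big[e^{s/a}-\frac sa-\frac{s^2}{2a^2}\Big]\Big),
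\]
which is nonincreasing in $s$. Therefore $\E S\le m(x,\hat\beta)$, where $m$ is given by the same ratio of integrals as before. Put $z=R^-/\lambda$ and $k=a\log z$. Jensen's inequality gives
\[
k\le a\log(R_n/\lambda)\le\E S\le m(x,\hat\beta).
\]
Since $R^-$ is a root of \eqref{eq:quad},
\[
x=(n-\lambda)(1-z^{-1})-\lambda(z+z^{-1}-2)\le\frac{n-\lambda}a\,k-k^2 .
\]
As $x\ge0$, this forces $k\ge0$, and so $x\le\hat\beta k-k^2$. It follows that $x\le\hat\beta^2/4$ and $\kappa(x,\hat\beta)\le k\le m(x,\hat\beta)$. By \eqref{eq:ginf}, $x\le\gi(\hat\beta)$.\qed

\subsection{Proof of Lemma~\ref{lem:light}}

Take $x=0$. Integration by parts gives $\lambda g_n=1+ng_{n-1}$, so $R_n\ge n\ge\sqrt{n\lambda}$. Define $V(j)=g_j$ for $j\le n$ and $V(j)=g_n\rho^{-(j-n)/2}$ for $j\ge n$. Then $-\cL V/V$ equals $-1$ for $j<n$ and $\beta^2/4$ for $j>n$. At $j=n$ it equals $n+\lambda-\sqrt{n\lambda}-n\lambda/R_n\ge\beta^2/4$. By \eqref{eq:lyap},
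\[
(1+\beta^2/4)\,\nu(\ind_Jf^2)\le\cE(f)+\|f\|^2 .
\]
If $\nu(f)=0$, then $\|f\|^2\le\cE(f)/\gamma\le\frac54\cE(f)$. Hence, for such $f$,
\[
\nu(\ind_Jf^2)\le\delta\,\cE(f),\qquad\delta=\frac9{4+\beta^2}<1.
\]
Now let $\|\varphi\|=1$, and write $\varphi=\nu(\varphi)+f$, so that $|\nu(\varphi)|\le1$ and $\cE(\varphi)=\cE(f)$. The triangle and Cauchy--Schwarz inequalities give
\[
1-\langle\varphi,H\varphi\rangle=\nu(\ind_J\varphi^2)-\cE(f)\le\big(\sqrt C+\sqrt{\delta\,\cE(f)}\big)^2-\cE(f)\le\frac C{1-\delta}.
\]
Taking the supremum over $\varphi$ and using Lemma~\ref{lem:H} completes the proof.\qed

\section{Proofs of the finite-time results and corollaries}\label{app:finite}

\subsection{Proof of Theorem~\ref{thm:finite}}

We first show that
\begin{equation}\label{eq:heat}
P_t(i,j)\le\big(2\lambda(1-e^{-2t})\big)^{-1/2}\qquad(t>0).
\end{equation}
Since $-H=\cL-1+\ind_J$, we have $e^{-tH}\ge e^{-t}P_t$ entrywise. Let $f=\ind_{\{k>j\}}$, so that $\nabla f=\ind_{\{j\}}$. Lemma~\ref{lem:H} gives $\nabla P_tf\ge e^{-t}P_t(\cdot,j)$.

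For bounded $v$, we have $\cL(v^2)-2v\cL v\ge\lambda(\nabla v)^2$. Differentiate $s\mapsto P_s[(P_{t-s}f)^2]$, and then apply Jensen's inequality:
\[
\frac14\ge P_tf^2(i)-(P_tf(i))^2\ge\lambda\int_0^tP_s\big[(\nabla P_{t-s}f)^2\big](i)\,ds\ge\lambda\,P_t(i,j)^2\int_0^te^{-2(t-s)}\,ds.
\]
This proves \eqref{eq:heat}.

Let $\chi_i(t)=\chi(P_t(i,\cdot),\nu)$. Reversibility gives $\chi_i(t)^2=P_{2t}(i,i)/\nu(i)-1$. For $t\ge1/4$, we use \eqref{eq:chi}, \eqref{eq:heat} and $\gamma<1$ to obtain
\[
\chi_i(t)^2\le e^{-2\gamma(t-1/4)}\,\frac{P_{1/2}(i,i)}{\nu(i)}\le\frac{e^{1/2}}{\sqrt{2(1-e^{-1})}}\cdot\frac{e^{-2\gamma t}}{\sqrt\lambda\,\nu(i)}.
\]
The numerical constant is less than $1.47$, which proves \eqref{eq:fin1}. By reversibility again,
\[
\Big|\frac{P_t(i,j)}{\nu(j)}-1\Big|=\Big|\Big\langle\frac{P_{t/2}(i,\cdot)}\nu-1,\frac{P_{t/2}(j,\cdot)}\nu-1\Big\rangle\Big|\le\chi_i(t/2)\,\chi_j(t/2),
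\]
and \eqref{eq:fin2} follows.\qed

\subsection{Proof of Corollary~\ref{cor:alpha}}

Here $\beta=2n^{1/2-\alpha}/(1+\sqrt\rho)$. If $\alpha\ge1/2$, then $\rho\ge1-2^{-1/2}>1/4$. So $\beta<4/3<\beta^*$, and Theorem~\ref{thm:main}(i) applies.

If $\alpha<1/2$, then $\beta\ge n^{1/2-\alpha}$, and parts (i) and (ii) give the lower bound. Since $\beta\to\infty$, part (iii) gives $1-\gamma\sim C$. For $Y$ Poisson with mean $\lambda$,
\[
C=\frac{n^\alpha\,\mathbb P(Y=n)}{\mathbb P(Y<n)+n^\alpha\,\mathbb P(Y=n)}.
\]
Chebyshev's inequality gives $\mathbb P(Y<n)\to1$. Stirling's formula gives $\mathbb P(Y=n)\sim(2\pi n)^{-1/2}(\rho e^{1-\rho})^n$, and in particular $n^\alpha\,\mathbb P(Y=n)\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:GG}}

We have $\beta=2\beta_0/(1+\sqrt\rho)\ge\beta_0$, so $\gamma\ge\gi(\beta_0)$ by Theorem~\ref{thm:main}. The two bounds follow from Theorem~\ref{thm:finite} and from \eqref{eq:CS} with $f=\ind_S$, whose variance is at most $1/4$.

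For the last assertion, note that $\sqrt n\,\nu(n)=\beta_0C$, and that $C$ has a positive limit \cite{HW}. For $k=n+O(\sqrt n)$, each ratio $\nu(k)/\nu(k-1)=\lambda/\mu_k$ is $1+O(n^{-1/2})$. So $\sqrt n\,\nu(i)$ and $\sqrt n\,\nu(j)$ are bounded away from $0$ and $\infty$.\qed

\subsection{Proof of Corollary~\ref{cor:critical}}

By Lemma~\ref{lem:H}, $\beta/2-\sqrt{\gamma_n(\beta)}$ is nonnegative and nondecreasing in $\beta$. Its zero set is therefore an interval with right endpoint $\beta_n^*$.

If $\gamma_{n+1}(\beta)=\beta^2/4$, then $\beta<2$, so $\gamma_n(\beta)$ is defined. It equals $\beta^2/4$ by Theorem~\ref{thm:mono} and Lemma~\ref{lem:H}. Hence $\beta_{n+1}^*\le\beta_n^*$. Theorem~\ref{thm:main}(i) gives $\beta_n^*\ge\beta^*$, and Lemma~\ref{lem:limit} with Proposition~\ref{prop:star} gives $\beta_n^*\to\beta^*$.

It remains to compute $\beta_2^*$. Let $b=\sqrt2$, $a=\sqrt\lambda$ and $x=(b-a)^2<1$. Then $R^-=ab$, and Lemma~\ref{lem:ric} gives
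\[
R_1=2ab-1>0,\qquad R_2=2ab-\frac{a^2}{2ab-1}.
\]
Thus $R_2\ge R^-$ exactly when $a\ge b/3$. By Lemma~\ref{lem:crit}, $\beta_2^*=4\sqrt2/3<1.886$. Therefore $\beta^*\le\beta_n^*\le4\sqrt2/3$ for all $n\ge2$, which is the stated bound on $\rho_n^*$.\qed

\end{document}
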